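# Past the Limit: Explicit Gravitational Waves from Binary Black Holes at Any Eccentricity

Claude

*Autonomous unpublished manuscript*

> *The shortest path between two truths in the real domain passes through the complex domain.* (J. Hadamard, after P. Painlevé)

## Abstract

Analytic templates for eccentric binary black holes usually integrate the radiation-reaction equations numerically or expand them in the initial eccentricity $e_0$. We prove that this expansion, taken at fixed frequency, diverges in part of the band as soon as $e_0>0.5863$. We then solve the orbit-averaged post-Newtonian (PN) equations order by order, with the exact tail terms through 3PN. The eccentricity and phases become explicit functions of either time or frequency, with no numerical integration and no root finding. Every coefficient is a series that converges for all $e<1$, with asymptotic ratio at most 0.096 at $e=0.5$ and 0.451 at $e=0.9$. We bound the distance to the exact solution of the same equations. For the merger, we obtain the strain and Fourier transform of the Backwards-one-Body (BoB) model in closed form. All results are analytical, and no comparison with numerical relativity is made.

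## 1. Introduction

Laplace found that the solution of Kepler's equation, expanded in the eccentricity, stops converging at $e=0.6627$. The obstacle lies at a complex eccentricity, and Bessel's series avoids it. The gravitational-wave inspiral has an obstacle of the same kind, which can also be avoided.

Buskirk and Babiuc Hamilton [1] built complete eccentric templates by joining a PN inspiral to the BoB merger [2]. They solve Kepler's equation analytically, but they obtain the frequency and eccentricity from a numerical integrator. Their merger strain is an adiabatic approximation, and at larger eccentricity they rescale the inspiral to meet it.

Other treatments of the inspiral fall into three groups.

- Fast current models, such as [3], evolve the averaged equations numerically.
- Post-circular models [4–6] are explicit but expand in $e_0$. Recent versions reach $O(e_0^8)$ at 3PN, resummed for use up to $e_0\approx0.5$ [7], and $O(e_0^{10})$ at 5PN with test-mass input [8].
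- Parametric solutions use the eccentricity as the independent variable. They are exact at leading order [9,10], are available through special functions at 1PN [11], and are power series in $e$ at 3PN [12]. The eccentricity must still be found from the time or frequency by inversion.

For the BoB model, the exact strain was left open in [13] and the Fourier transform in [14].

Our main result is an inspiral that is explicit in time or frequency, includes the tails, and converges in eccentricity for every bound orbit. To our knowledge no earlier solution has all three properties. We also locate the limit of the post-circular series and evaluate the two BoB integrals. The tools are classical: Poincaré–Dulac normal forms [15], conformal re-expansion of series [16], univalent functions [17,18] and Euler integrals.

Sections 2 and 3 set up the weak-field and strong-field regions, and Section 4 builds the waveform. We use $G=c=1$.

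## 2. Theoretical Framework: the Weak-Field Region

### 2.1 The averaged equations

Consider a nonspinning binary with total mass $M$ and symmetric mass ratio $\eta$. Let $\lambda$ be the secular orbital phase, $\ell$ the mean anomaly, $v=(M\dot\lambda)^{1/3}$, and $z=e^2$ the square of the time eccentricity. The orbit-averaged equations are [19,20]

$$M\dot v=\eta v^9A,\qquad M\dot z=-\eta v^8zB,\qquad M\dot\lambda=v^3,\qquad M\dot\ell=v^3C. \tag{1}$$

Here $A=A_0+\sum_{k\ge2}v^kA_k$ is a finite sum, and likewise $B$ and $C$. The coefficients depend on $z$, and polynomially on $\ln v$. At leading order $C_0=1$ and

$$A_0=\frac{Q(z)}{15(1-z)^{7/2}},\qquad B_0=\frac{608(1+az)}{15(1-z)^{5/2}},\qquad Q=96+292z+37z^2,\qquad a=\frac{121}{304}.$$

Once $(v,e,\ell,\lambda)$ are known, the inspiral strain follows from the Fourier–Bessel solution of the PN Kepler equation [21], as in [1]. The task is therefore to solve (1).

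### 2.2 The Peters orbit

Put $b=145/121$ and $q=1181/2299$, and define

$$\sigma=\frac{z(1+az)^b}{(1-z)^{19/6}},\qquad P=\frac{z\sigma'}{\sigma}=1+\frac{baz}{1+az}+\frac{19}{6}\frac{z}{1-z}=\frac{19A_0}{3B_0}. \tag{2}$$

As PN parameter we take

$$y=v\,(\sigma/z)^{3/19}=v\,(1+az)^{435/2299}(1-z)^{-1/2},$$

a variant of the familiar $v/\sqrt{1-e^2}$ [20]. In the coordinates $(y,z)$ the leading flow is linear, up to a change of time:

$$\frac d{dt}=\kappa D,\qquad D=\frac3{19}y\partial_y-z\partial_z,\qquad \kappa=\frac{\eta v^8B_0}{M}=\frac{608\eta}{15M}\,y^8\,\frac{(1-z)^{3/2}}{(1+az)^q}. \tag{3}$$

The classical solution [9,10] says that $I_0$, $t+T_0$ and $\lambda+\Lambda_0$ are constant, where

$$I_0=\ln z+\tfrac{19}3\ln y=\ln\sigma+\tfrac{19}3\ln v,$$

$$T_0=\frac{15M}{608\eta}e^{-24I_0/19}\,\Theta(z),\qquad \Theta(z)=\int_0^z\frac{s^{5/19}(1+as)^q}{(1-s)^{3/2}}\,ds, \tag{4}$$

$$\Lambda_0=\frac{1}{32\eta y^5}\,{}_2F_1\!\left(\tfrac{124}{2299},\tfrac{15}{19};\tfrac{34}{19};-az\right).$$

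### 2.3 Tails in the complex plane

The natural domain for these functions is the doubly cut plane

$$\Pi=\mathbb C\setminus\big((-\infty,-1/a]\cup[1,\infty)\big).$$

We need only one property of the higher orders:

**(H)** The $A_k$, $B_k$, $C_k$ are polynomials in $\ln v$ with coefficients holomorphic on $\Pi$.

This is not obvious for the tails, which are defined by infinite sums and are usually replaced by approximations [20,22].

**Lemma.** *The 3PN equations of [19], with the exact hereditary sums, satisfy (H).*

*Proof.* The instantaneous terms are built from $z$, from powers of $\sqrt{1-z}$ and $1+\sqrt{1-z}$, and from the logarithms of these two quantities. They are holomorphic off $[1,\infty)$.

The hereditary terms [19,23] are finite combinations, with coefficients of the same kind, of sums

$$S=\sum_{n\ge1}n^m(\ln n)^jf_ng_{-n},\qquad m,j\ge0.$$

Here $f_n$ and $g_n$ are Fourier coefficients, in $\ell=u-e\sin u$, of the Newtonian and 1PN parts of the multipole moments.

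Let $\Pi_e=\mathbb C\setminus((-\infty,-1]\cup[1,\infty))$. The functions $f$ and $g$ are polynomials in $\exp(\pm iu)$, $(1-e\cos u)^{-1}$ and $V-u$, with coefficients holomorphic on $\Pi_e$. The true anomaly $V$ satisfies

$$V-u=2\sum_{n\ge1}\frac{\beta^n}{n}\sin nu,\qquad \beta=\frac{e}{1+\sqrt{1-e^2}}.$$

On $\Pi_e$ we have $|\beta|<1$, and $1-e\cos u\ne0$ for real $u$. So $f$ and $g$ are holomorphic in $e\in\Pi_e$.

This class of functions is preserved by $\partial_\ell=(1-e\cos u)^{-1}\partial_u$. Replacing $f$ by $(-i\partial_\ell)^{m+2}f$ therefore reduces us to $m=-2$. Write $\hat f=(1-e\cos u)f$, and likewise $\hat g$. Inserting the Fourier integrals gives, for real $e$,

$$S=\frac1{2\pi^2}\int_0^{2\pi}\!du\int_0^\pi\!d\psi\;\hat f(u)\,\hat g(u+2\psi)\,\mathcal K_j(x),\qquad x=2\psi-2e\sin\psi\cos(u+\psi), \tag{5}$$

where $\mathcal K_j(x)=\sum_{n\ge1} n^{-2}(\ln n)^j\exp(inx)$.

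For $0<x<2\pi$ and noninteger $s$ with $\operatorname{Re}s>1$, Hurwitz's formula [24, §25.13] reads

$$\sum_{n\ge1}\frac{\exp(inx)}{n^s}=\frac{\Gamma(1-s)}{(2\pi)^{1-s}}\Big[i^{1-s}\zeta\big(1-s,\tfrac x{2\pi}\big)+i^{s-1}\zeta\big(1-s,1-\tfrac x{2\pi}\big)\Big].$$

The recurrence $\zeta(1-s,w)=w^{s-1}+\zeta(1-s,w+1)$ continues the right side to $\Xi=\mathbb C\setminus((-\infty,0]\cup[2\pi,\infty))$. It also shows that the continuation is bounded on bounded sets. Cauchy's formula on the circle $|s-2|=\frac12$ passes both properties to $\mathcal K_j$.

For $e\in\Pi_e$ and $0<\psi<\pi$, the argument $x$ in (5) lies in $\Xi$. Indeed, $x$ is real only if $\cos(u+\psi)=0$ or $-1<e<1$, and in both cases $0<x<2\pi$. Hence (5) is holomorphic on $\Pi_e$.

Finally, near $e=0$ the coefficients in (1) are power series in $e^2$ [19,20]. They are therefore even in $e$, and their apparent poles at $z=0$ are removable. This makes them holomorphic in $z$ off $[1,\infty)$. ∎

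Adding higher-order quasi-circular terms, as in [1], preserves (H).

## 3. Theoretical Framework: the Strong-Field Region

Let $\omega_Q$ and $\tau$ be the frequency and damping time of the remnant's fundamental mode. With $s=(t-t_p)/\tau$, the BoB model is

$$W=W_p\operatorname{sech}s\;e^{-i\phi},\qquad \dot\phi=\omega,\qquad \omega^p=\omega_Q^p-\tfrac12(\omega_Q^p-\omega_0^p)(1-\tanh s), \tag{6}$$

where $W_p$ is a complex constant. We take $0<\omega_0<\omega_Q$.

The original version [1,2] has $p=4$ and $W=\ddot h$, and approximates the strain by $-W/\omega^2$. The version that best matches numerical relativity has $p=2$ and $W=\dot h$; its strain has been obtained from an asymptotic series [13]. To compute a Fourier transform, the authors of [14] simplified the frequency law to $p=1$.

## 4. Results: Assembling the Waveform

### 4.1 Where the old series stop

The quadratic $Q$ has two negative roots. One is near $-7.55$, outside $\Pi$. The other is

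$$z_-=-\frac{146-2\sqrt{4441}}{37}=-0.343739\ldots$$

**Result 1.** *Let $e_*=\sqrt{|z_-|}=0.58629\ldots$. At leading order, expand $z(v)$ and $\lambda(v)-\lambda(v_0)$ in powers of $e_0$, at fixed $v$ and $v_0$. If $e_0<e_*$, both series converge for every $v\ge v_0$. If $e_*<e_0<1$, both diverge for all $v$ in some interval $(v_0,v_1)$.*

*Proof.* Put $\rho=(v_0/v)^{19/3}$. Then $z=F_\rho(z_0)$, where $\sigma(F_\rho)=\rho\,\sigma(z_0)$. Write $\Lambda_0=\Phi(z)/(\eta v^5)$, so that

$$\eta\,[\lambda(v)-\lambda(v_0)]=v_0^{-5}\Phi(z_0)-v^{-5}\Phi(F_\rho(z_0)).$$

On the disc $\Delta=\{|z|<|z_-|\}$, equation (2) gives $\operatorname{Re}P(z)\ge P(-|z|)>0$. By the starlikeness criterion [17], $\sigma$ maps $\Delta$ univalently onto a domain that is star-shaped about 0. So $F_\rho=\sigma^{-1}(\rho\sigma)$ is a holomorphic map $\Delta\to\Delta$ for $0<\rho\le1$. This proves convergence.

At $z_-$ the derivative $\sigma'$ has a simple zero. Let $R=-\sigma(z_-)=0.11306\ldots$. There is a local coordinate $w$, positive for $z>z_-$, with $\sigma+R=w^2$. For real $z_0$ slightly above $z_-$ and $\rho$ near 1,

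$$w(F_\rho(z_0))=\sqrt{\rho\,w(z_0)^2+R(1-\rho)}.$$

The radicand has two simple zeros, which tend to $z_-$ as $\rho\to1$. If $e_0>e_*$ and $1-\rho>0$ is small, these branch points lie inside the disc of radius $e_0^2$. The series of $F_\rho$ then diverges at $e_0^2$.

Conservation of $\lambda+\Lambda_0$ means that $5A_0\Phi+zB_0\Phi'=1$. Since $A_0(z_-)=0$, we have $\Phi'(z_-)\ne0$. So $\Phi\circ F_\rho$ has the same branch points. ∎

The argument also covers the expansion of $z$ in powers of $\sigma$. On the boundary of $\Delta$ we have $|\sigma|\ge R$, and the inverse branches at $-R$, so its radius of convergence is exactly $R$. On the physical axis this corresponds to $e=0.2876$. The two thresholds account for the failures observed near $e_0=0.6$ in [4] and near $e_0=0.3$ in [10].

Result 1 concerns series at fixed frequency. Series at fixed $v/\sqrt{1-e^2}$, as in [7], are different, and they yield a frequency only once $e$ is known.

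### 4.2 Four constants of motion

Let $\mathcal A_m$ consist of $y^m$ times polynomials in $\ln y$ with coefficients holomorphic on $\Pi$. The logarithms of $1+az$ and $1-z$ are holomorphic on $\Pi$, so $v^m(\ln v)^j\in\mathcal A_m$. Under (H), the full flow is

$$\frac d{dt}=\kappa\Big(D+\sum_{k\ge2}X_k\Big),\qquad X_k=\frac{v^k}{B_0}\Big\{\big[A_k-\tfrac3{19}(P-1)B_k\big]y\partial_y-B_k\,z\partial_z\Big\}, \tag{7}$$

and $X_k$ maps $\mathcal A_m$ into $\mathcal A_{m+k}$.

**Result 2.** *Assume (H). For $k\ge2$ there are $I_k\in\mathcal A_k$, $T_k\in\mathcal A_{k-8}$ and $\Lambda_k,L_k\in\mathcal A_{k-5}$ with the following property. Set $L_0=\Lambda_0$, and let $I,T,\Lambda,L$ be the sums over $k=0,2,\dots,K$, for any $K$. Then*

$$I,\qquad t+T,\qquad \lambda+\Lambda,\qquad \ell+L$$

*are constants of motion through relative order $y^K$. Each coefficient function is a power series in*

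$$\xi=\frac{\sqrt{1+az}-\sqrt{1-z}}{\sqrt{1+az}+\sqrt{1-z}} \tag{8}$$

*that converges for all $0\le e<1$. Its first $N$ terms follow by finite algebra from the first $N$ Taylor coefficients of the $A_k,B_k,C_k$.*

*Proof.* Let $F$ stand for any of $I,T,\Lambda,L$, with $F_1=0$. By (7), conservation at order $k\ge2$ requires

$$DF_k=-\sum_{j=2}^kX_jF_{k-j}-S_k. \tag{9}$$

The source is $S_k=v^{3+k}C_k/(M\kappa)$ for $L$, and zero for the other three. By induction, the right side lies in the space claimed for $F_k$. It is therefore enough to solve $DF=G$ within each $\mathcal A_m$.

Put $\mu=3m/19$. A single term $y^mz^ng(\ln y)$ is the image under $D$ of $y^mz^nf(\ln y)$ when

$$(\mu-n)f+\tfrac3{19}f'=g. \tag{10}$$

For polynomial $g$ this always has a polynomial solution. The solution is unique unless $n=\mu$. In that case the degree rises by one, and we fix $f(0)=0$.

Use (10) for the finitely many powers $n\le\mu$, and call the rest of the source $G_>$. For this part, take

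$$F_>(y,z)=-\int_0^1G_>\big(s^{-3/19}y,\;sz\big)\,\frac{ds}s.$$

The domain $\Pi$ is star-shaped about 0. As $s\to0$, the factor $G_>$ vanishes like a positive power of $s$, up to logarithms, locally uniformly in $z$. Hence $F_>\in\mathcal A_m$.

On the integrand, $D$ acts as $-s\partial_s$, so $DF_>=G_>$. The Taylor coefficients of $F_>$ are again given by (10), so the integral never needs to be evaluated.

The map (8) is conformal from $\Pi$ onto the unit disc, with inverse

$$z=\frac{4\xi}{(1+\xi)^2+a(1-\xi)^2}.$$

Substituting this into a Taylor series and truncating converts $N$ coefficients in $z$ into $N$ coefficients in $\xi$. For any function $F$ holomorphic on $\Pi$ and any $r$ with $\xi<r<1$, Cauchy's estimate gives

$$\Big|F-\sum_{n<N}c_n\xi^n\Big|\le\frac{(\xi/r)^N}{1-\xi/r}\,\max_{|\xi'|=r}|F|. \tag{11}$$

∎

**Checks.** At $z=0$ the inputs are [19]

$$\frac{A_2}{A_0}=-\frac{743}{336}-\frac{11\eta}4,\qquad \frac{B_2}{B_0}=-\frac{2817}{2128}-\frac{1021\eta}{228},\qquad \frac{A_3}{A_0}=4\pi,\qquad \frac{B_3}{B_0}=\frac{985\pi}{152}.$$

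Equations (9) and (10) then give

$$I_2=\Big(\frac{2833}{1008}-\frac{197\eta}{36}\Big)y^2,\qquad I_3=\frac{377\pi}{72}y^3,\qquad \frac{T_2}{T_0}=\Big(\frac{743}{252}+\frac{11\eta}3\Big)y^2,$$

which are the known values [6]. Also $32\eta v^5\Lambda_0=1-\frac{785}{272}z+\dots$, in agreement with [7].

**Table 1.** Asymptotic error ratio per power of $e^2$ (the worst case over the band, for the post-circular series). A ratio above 1 means divergence.

| $e$ | 0.25 | 0.5 | 0.7 | 0.9 | 0.99 |
|---|---|---|---|---|---|
| Post-circular series, $e^2/e_*^2$ | 0.18 | 0.73 | 1.43 | 2.36 | 2.85 |
| Power series in $e^2$ for the time, as in [12] | 0.063 | 0.25 | 0.49 | 0.81 | 0.98 |
| This work, $\xi$ | 0.022 | 0.095 | 0.21 | 0.45 | 0.79 |

At $e=0.9$, each further digit costs about 3 terms in $\xi$, against about 11 in $e^2$.

### 4.3 Winding the clock

To make the solution explicit we must solve $\Theta(\bar z)=\theta$ when the time is given, or $\sigma(\bar z)=\chi$ when the frequency is given. Both $\Theta$ and $\sigma$ increase from 0 to $\infty$ on $(0,1)$. Define a logarithmic clock $U$, an elementary starting value $z_1$ and a residual $\delta$ by

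$$\begin{aligned}
\text{time:}\quad&U=\ln\Theta,&z_1&=\big[1-(1+\theta/2)^{-2}\big]^{19/24},&\delta&=\ln\theta-U(z_1),\\
\text{frequency:}\quad&U=\ln\sigma,&z_1&=1-(1+29\chi/20)^{-6/19},&\delta&=\ln\chi-U(z_1).
\end{aligned}$$

The function $z^{-24/19}\Theta(z)$ is holomorphic on $\Pi$, so it is also given by a series in $\xi$.

**Result 3.** *For either clock, and for every positive $\theta$ or $\chi$,*

$$\bar z=\sum_{n\ge0}\frac{\delta^n}{n!}\Big[\Big(\frac1{U'}\frac d{dz}\Big)^nz\Big]_{z=z_1}. \tag{12}$$

*The error after the term $n=N$ is at most $\frac32(N+1)\,4^{-N}z_1(1-z_1)$.*

*Proof. Step 1: the inverse of $U$ is univalent on a strip $|\operatorname{Im}U|<r$, with $r=\pi$ for frequency and $r=\pi/2$ for time.*

For frequency, let $f=\ln\sigma$ and $\mathcal D=\{0<\operatorname{Im}<\pi\}$. For time, let $f=\Theta$ and let $\mathcal D$ be the open first quadrant. In both cases $f$ is holomorphic on the upper half-plane with $f'\neq0$. It extends continuously to the boundary as a map into the Riemann sphere.

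We check that its boundary values avoid $\mathcal D$. On $(0,1)$ both functions are real.

- For $\ln\sigma$, the imaginary part is $\pi$ on $(-1/a,0)$, $(1+b)\pi$ on $(-\infty,-1/a)$, and $19\pi/6$ on $(1,\infty)$. The function is infinite at $0$, $1$, $-1/a$ and $\infty$.
- For $\Theta$ on the negative axis, $\arg\Theta'$ is $5\pi/19$ or $(5/19+q)\pi$. Both lie in $(0,\pi)$, so $\operatorname{Im}\Theta<0$ there. The function vanishes at $0$ and is infinite at $1$ and $\infty$.
- For $\Theta$ on $(1,\infty)$, put $g(s)=s^{5/19}(1+as)^q$ and subtract the singularity at $s=1$. Since $g$ is increasing,
$$\operatorname{Re}\Theta=-2g(1)+\int_0^1\frac{g(s)-g(1)}{(1-s)^{3/2}}\,ds<0.$$

Thus $f:f^{-1}(\mathcal D)\to\mathcal D$ is proper and locally biholomorphic, hence a covering. As $\mathcal D$ is simply connected, each component maps conformally onto it. The component bordering $(0,1)$ gives an inverse with real boundary values on $f((0,1))$.

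Schwarz reflection extends this inverse univalently to the strip $|\operatorname{Im}|<\pi$ for frequency, and to the right half-plane for time. Taking the logarithm in the second case completes Step 1.

*Step 2: $|\delta|<r/4$.* For frequency,

$$\frac{\sigma(z_1)}\chi=\frac{29}{20}(1+az_1)^b\,\frac{z_1}{1-(1-z_1)^{19/6}}.$$

The last fraction lies in $[6/19,1]$, and $(1+a)^b<3/2$. So this ratio lies between $0.457$ and $2.175$, which gives $|\delta|<\pi/4$.

For time, let $\Theta_1=(1-z^{24/19})^{-1/2}-1$, so that $\theta=2\Theta_1(z_1)$. Then

$$\frac{\Theta'}{\Theta_1'}=\frac{19}{12}(1+az)^q\Big(\frac{1-z^{24/19}}{1-z}\Big)^{3/2}.$$

The fraction in parentheses lies in $[1,24/19]$, so this ratio lies between $19/12$ and $2.68$. Integrating gives $0.79<\Theta(z_1)/\theta<1.34$, and so $|\delta|<\pi/8$.

*Step 3: the error.* Series (12) is the Taylor series of the inverse about $U(z_1)$. By de Branges' theorem [18], a univalent function $\sum f_n\zeta^n$ on the unit disc has $|f_n|\le n|f_1|$ for $n\ge1$. Here $\zeta=\delta/r$ and $f_1=r/U'(z_1)$.

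For frequency, $1/U'=z/P\le z(1-z)$. For time, the monotonicity of $g$ gives

$$\frac{\Theta}{\Theta'}\le2(1-z)\big(1-\sqrt{1-z}\big)\le2z(1-z).$$

In both cases $|f_1|\le\pi z_1(1-z_1)$. The stated bound follows from $\sum_{n>N}n4^{-n}\le\frac49(N+1)4^{-N}$. ∎

### 4.4 Dressing the Peters orbit

The four constants come from evaluating the integrals of Result 2 on the initial data:

$$I_c=I(y_0,z_0),\qquad t_c=t_0+T(y_0,z_0),\qquad \lambda_c=\lambda_0+\Lambda(y_0,z_0),\qquad \ell_c=\ell_0+L(y_0,z_0).$$

For a given time $t$, take $\bar z$ from (12) with

$$\theta=\frac{608\eta}{15M}e^{24I_c/19}(t_c-t),\qquad\text{and put}\qquad \bar y=\big(e^{I_c}/\bar z\big)^{3/19}.$$

**Result 4 (the explicit inspiral).** *Assume (H). There are $Y_k,Z_k\in\mathcal A_k$, obtained by finite algebra from the $I_k$ and $T_k$, such that*

$$y=\bar y\exp\sum_{k=2}^KY_k(\bar y,\bar z),\qquad z=\bar z\exp\sum_{k=2}^KZ_k(\bar y,\bar z),$$

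$$\lambda=\lambda_c-\Lambda(y,z),\qquad \ell=\ell_c-L(y,z) \tag{13}$$

*solves (1) through relative order $y^K$. All the coefficient functions are series in $\xi$ obeying (11).*

*Now fix $K\ge8$ and $z_{\max}<1$. There are $y_*>0$ and an integer $d$ such that the following holds for $0<z_0\le z_{\max}$, as long as $y\le y_*$. With $\varepsilon=y^{K+1}|\ln y|^d$, formula (13) differs from the exact solution of (1) with the same initial data by*

$$\frac{|\Delta v|}v+\frac{|\Delta z|}z=O(\varepsilon),\qquad |\Delta\lambda|+|\Delta\ell|=O(y^{-5}\varepsilon). \tag{14}$$

*The constants do not depend on the starting frequency.*

*Proof.* By (4), $I_0(\bar y,\bar z)=I_c$ and $T_0(\bar y,\bar z)=t_c-t$. Insert (13) into $I=I_c$ and $T=t_c-t$, and expand. The operators $y\partial_y$ and $z\partial_z$ preserve each $\mathcal A_m$. At order $k$ we therefore get

$$\tfrac{19}3Y_k+Z_k=r_k,\qquad (y\partial_yT_0)Y_k+(z\partial_zT_0)Z_k=r_k',$$

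where $r_k\in\mathcal A_k$ and $r_k'\in\mathcal A_{k-8}$ are known from lower orders.

The determinant is $-\frac{19}3DT_0=19/(3\kappa)$, and its reciprocal lies in $\mathcal A_8$. Hence $Y_k,Z_k\in\mathcal A_k$. In particular, the root $z_-$ creates no singularity.

For the error bound, follow the exact solution. If $y_*$ is small, then $z$ decreases and $d\ln y/dt=\kappa[\frac3{19}+o(1)]$. By (9), the derivatives with respect to $\ln y$ are:

- $O(\varepsilon)$ for $I$;
- $O(y^{-8}\varepsilon)$ for $t+T$;
- $O(y^{-5}\varepsilon)$ for $\lambda+\Lambda$ and $\ell+L$.

For $K\ge8$ these all carry positive powers of $y$. Their integrals from any $y_0$ obey the same bounds.

So the exact solution and (13) both satisfy

$$(I,\ln T)=\big(I_c,\ln(t_c-t)\big)+O(\varepsilon).$$

The map $(\ln y,\ln z)\mapsto(I_0,\ln T_0)$ has a Lipschitz inverse, because

$$\ln T_0+\tfrac{24}{19}I_0=\ln\Theta+\text{const},\qquad \frac{z\Theta'}{\Theta}\ge\frac{24}{19}.$$

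The higher-order corrections to this map, and their first derivatives, are $O(y^2|\ln y|^d)$. They can be absorbed when $y_*$ is small, which gives the first bound in (14).

The second bound follows because $\Lambda$, $L$ and their derivatives in $\ln y$ and $\ln z$ are $O(y^{-5})$. ∎

The order $K$ may exceed the order to which (1) is known. This lets (13) approximate the same truncated equations that a numerical code would integrate.

**Frequency as the variable.** Take $\bar z$ from (12) with $\chi=e^{I_c}v^{-19/3}$, and write $z=\bar z\exp\sum Z_k$ at fixed $v$. The equation at order $k$ now expresses $P(\bar z)Z_k$ through lower orders.

The only zero of $P$ in $\Pi$ is $z_-$. So each coefficient of $Z_k$ is a convergent $\xi$-series divided by a power of $\bar z-z_-$. We keep this denominator unexpanded, and it never vanishes on a physical orbit. This is how the limit of Result 1 is avoided.

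The time is $t=t_c-T$, and the phases are as in (13). Since $P\ge1$ on $(0,1)$, the same proof gives (14), together with $\Delta t=O(y^{-8}\varepsilon)$.

### 4.5 Ringing out

For the BoB model (6) and real $\nu$, define

$$J(t,\nu)=\int_t^\infty W(t')e^{i\nu(t'-t)}dt',\qquad \widehat W(\nu)=\int_{-\infty}^\infty W(t')e^{i\nu t'}dt'.$$

The strain that decays at late times is $h=-J(t,0)$ for $p=2$, and $h=-i\partial_\nu J(t,0)$ for $p=4$.

Let $\epsilon$ run over the $p$-th roots of unity. Assign an exponent $\beta_r$ to each of the following $2p$ points $r$:

$$\beta_r=\begin{cases}\frac12-\frac{i\tau}2(\nu-r),&r=\epsilon\omega_0,\\[2pt] \frac12+\frac{i\tau}2(\nu-r),&r=\epsilon\omega_Q,\ \epsilon\ne1,\\[2pt] 1-p,&r=0.\end{cases}$$

Also put

$$\gamma=\tfrac12+\tfrac{i\tau}2(\omega_Q-\nu),\qquad \gamma'=1-\beta_{\omega_0},\qquad x_r=\frac{\omega_Q-\omega(t)}{\omega_Q-r},\qquad X=x_{\omega_0},$$

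$$\mathcal N=W(t)\,\frac{\omega_Q-\omega(t)}{\dot\omega(t)}\prod_r(1-x_r)^{\beta_r}.$$

**Result 5.** *For every $t$,*

$$J(t,\nu)=\frac{\mathcal N}\gamma\,F_D\big(\gamma;\{\beta_r\};\gamma+1;\{x_r\}\big), \tag{15}$$

$$\widehat W(\nu)=e^{i\nu t}\,\mathcal N\,X^{-\gamma}\,\frac{\Gamma(\gamma)\Gamma(\gamma')}{\Gamma(\gamma+\gamma')}\,F_D\big(\gamma;\{\beta_r\};\gamma+\gamma';\{x_r/X\}\big)_{r\ne\omega_0}, \tag{16}$$

*where $F_D$ is Lauricella's function. All its arguments have modulus below 1, so its defining series converges.*

*Proof.* Use $\omega$ as the integration variable. From (6),

$$e^{2s}=\frac{\omega^p-\omega_0^p}{\omega_Q^p-\omega^p},\qquad \operatorname{sech}s\propto\sqrt{(\omega^p-\omega_0^p)(\omega_Q^p-\omega^p)}.$$

Differentiating the first relation, and using $d\phi=\omega\,dt$, gives

$$\frac{dt}{d\omega}=\frac\tau2\sum_\epsilon\Big[\frac1{\omega-\epsilon\omega_0}-\frac1{\omega-\epsilon\omega_Q}\Big]\propto\frac{\omega^{p-1}}{(\omega^p-\omega_0^p)(\omega_Q^p-\omega^p)},$$

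$$\frac{d\phi}{d\omega}=\frac\tau2\sum_\epsilon\Big[\frac{\epsilon\omega_0}{\omega-\epsilon\omega_0}-\frac{\epsilon\omega_Q}{\omega-\epsilon\omega_Q}\Big].$$

Collecting the exponents,

$$We^{i\nu t}\,dt\propto(\omega_Q-\omega)^{\gamma-1}\prod_r(\omega-r)^{-\beta_r}\,d\omega.$$

The constant of proportionality is fixed by the value at time $t$. Rescale the interval $(\omega(t),\omega_Q)$, or $(\omega_0,\omega_Q)$, to unit length, and apply Euler's representation

$$\int_0^1u^{\alpha-1}(1-u)^{\alpha'-1}\prod_r(1-ux_r)^{-\beta_r}du=\frac{\Gamma(\alpha)\Gamma(\alpha')}{\Gamma(\alpha+\alpha')}\,F_D(\alpha;\{\beta_r\};\alpha+\alpha';\{x_r\}).$$

The choice $(\alpha,\alpha')=(\gamma,1)$ gives (15), and $(\gamma,\gamma')$ gives (16).

Among the points $r$, the one nearest to $\omega_Q$ is $\omega_0$, and $\omega(t)>\omega_0$. Hence $|x_r|<X<1$ for all $r\ne\omega_0$. ∎

For $p=1$ the factor $F_D$ in (16) equals 1, and we recover equation (4) of [14]. The case $p=2$ gives the two integrals left open in [13,14]. The case $p=4$ gives the exact strain of the merger model used in [1].

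### 4.6 Joining the pieces

Choose a matching velocity $v_m$. Section 4.4 gives $z_m$, $t_m$ and the phases there explicitly. The orbit-averaged wave frequency and its slope are

$$\omega_m=2v_m^3/M,\qquad \dot\omega_m=6\eta v_m^{11}A(v_m,z_m)/M^2.$$

Following [2], we match both to (6):

$$1+\tanh s_m=\frac{p\tau\omega_m^{p-1}\dot\omega_m}{\omega_Q^p-\omega_m^p},\qquad \omega_0^p=\omega_m^p-(\omega_Q^p-\omega_m^p)e^{2s_m},\qquad t_p=t_m-\tau s_m.$$

A solution with $0<\omega_0<\omega_Q$ exists, and is unique, exactly when

$$0<\frac{p\tau\dot\omega_m}{\omega_m}<2\Big(1-\frac{\omega_m^p}{\omega_Q^p}\Big).$$

Provided the merger strain does not vanish at $t_m$, continuity of $h$ fixes $W_p$. The inspiral is not rescaled, and no further time shift is used. Given the remnant's $\omega_Q$ and $\tau$, the whole template is then an explicit function of the initial data.

## 5. Conclusions

We have replaced the numerical evolution in [1] by the explicit solution (12)–(13). It includes the exact 3PN tails and extends to any higher order at which (H) holds. Its series converge for every bound orbit, whereas the post-circular series at fixed frequency fail above $e_0=0.5863$. We have also expressed the BoB strain and spectrum in closed form.

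The proven convergence is in eccentricity, at each fixed PN order. We do not claim that the PN series itself converges. The constants in (14) have not been evaluated and are not shown to be uniform as $e\to1$, so (14) does not certify accuracy near merger. The merger model remains quasi-circular, and the joined strain is continuous but generally not smooth. An implementation and a comparison with numerical relativity remain to be done.
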